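\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Few equations and unbounded type]{Unboundedness of the type of monomial curves with few equations in $\mathbb{A}^n$ for $n\geq 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

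\begin{abstract}
Moscariello and Sammartano asked whether the Betti numbers of a family of monomial curves in a fixed affine space are either all bounded or all unbounded. We show that the first Betti number can stay bounded while all the later ones tend to infinity. There are monomial curves in $\mathbb{A}^8$ that are defined by at most $24$ equations and have arbitrarily large Cohen--Macaulay type. The same holds in every $\mathbb{A}^n$, $n\geq 8$, with $n+16$ equations. Moreover, for each $\eta>0$ there are curves with a bounded number of equations, arbitrarily large multiplicity $a$, and type larger than $a^{1-\eta}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Betti numbers $\beta_1,\ldots,\beta_{n-1}$ of a monomial curve in $\mathbb{A}^n$ begin and end with two classical invariants. The first is the number of equations of the curve, which by \cite{DS} is the size of a minimal Markov basis. The last is the Cohen--Macaulay type. Herzog \cite{Her} proved that in $\mathbb{A}^3$ these numbers are at most three and two respectively. In $\mathbb{A}^4$ neither is bounded. Bresinsky \cite{Br75} found curves with arbitrarily many equations, and Backelin found curves of arbitrarily large type (see \cite[p.~75]{FGH}). Further families are surveyed in \cite{Sta}.

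Moscariello and Sammartano observed that, in the families whose Betti numbers have been computed, these numbers are bounded or unbounded together. They posed the following \emph{uniform boundedness problem} \cite[Section 6]{MS}: given a family of monomial curves of fixed embedding dimension $n$, are the suprema of $\beta_1,\ldots,\beta_{n-1}$ over the family either all finite or all infinite? In $\mathbb{A}^4$, Bresinsky \cite{Br88} proved that $\beta_1\leq 9\beta_3+4$. The direction singled out in \cite{MS} is therefore the opposite one: is the type bounded by a function of the number of equations? The comparison of these two invariants in $\mathbb{A}^4$ is also the subject of recent work of Chomicz \cite{Ch}.

For arbitrary ideals the number of generators does not bound the later Betti numbers; by a theorem of Bruns \cite{Bru}, three generators already allow arbitrarily complicated resolutions. For several classes of combinatorial origin it does. This is so for monomial ideals, by the Taylor resolution, and for lattice ideals that are generic or have codimension two, by the work of Peeva and Sturmfels \cite{PS1,PS2}.

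In this paper we show that monomial curves admit no such bound. The uniform boundedness problem thus has a negative answer, and the number of equations can be the only Betti number that stays bounded. For $d\geq3$ and odd $m\geq5$, let
\[
\MA_{d,m}=\Big\{\,\frac{m^d-1}{2}+\eps_1+\eps_2m+\cdots+\eps_dm^{d-1}\ :\ \eps\in\{0,1\}^d\,\Big\}.
\]
This is a monomial curve in $\mathbb{A}^n$ with $n=2^d$. In abridged form, our main result is the following.

\medskip
\textbf{Theorem~\ref{main}}. \emph{The curve $\MA_{d,m}$ is defined by fewer than $4^d$ equations, and by at most $24$ if $d=3$. Its type is at least $m^{d-2}$. For large $m$, each of $\beta_2,\ldots,\beta_{n-1}$ is at least $(m/5)^{d-2}$.}
\medskip

Our approach resembles the proof by Kosta and Thoma \cite{KT} that the Markov complexity of monomial curves in $\mathbb{A}^4$ is unbounded. They work in a one-parameter family and identify the points of a fiber with semiconformal decompositions, a notion from \cite{HS} developed in \cite{CTV}. They then use the sign pattern of a matrix with prescribed column sums to rule out all but a few decompositions. We work with $2\times d$ matrices with equal column sums, and we use sign patterns in two ways. First, they force every move outside a short list to decompose, which bounds the number of equations. Second, they leave only four candidates for the matrices that represent certain degrees, which produces the syzygies. The syzygies arise in much the same way as in a folklore example: the ideal $(x^N,y^N)$ has $N+1$ minimal syzygies over $\kk[x,y,z,w]/(xz-yw)$. Our result leaves the problem undecided in $\mathbb{A}^5$, $\mathbb{A}^6$ and $\mathbb{A}^7$.

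Section~\ref{prelim} recalls the facts we need on fibers and Betti numbers, including a way of raising the embedding dimension. Section~\ref{family} describes the fibers of the curves $\MA_{d,m}$. In Section~\ref{result} we prove Theorem~\ref{main} and deduce examples in every $\mathbb{A}^n$ with $n\geq8$.

\section{Preliminaries}
\label{prelim}

Fix a field $\kk$. A \emph{monomial curve} in $\mathbb{A}^n$ is given by a set $\MA=\{a_1,\ldots,a_n\}$ of positive integers with greatest common divisor $1$ that minimally generates the semigroup $S=\NN\MA$. The least element of $\MA$ is the \emph{multiplicity}. Let $P=\kk[x_1,\ldots,x_n]$, graded by $\deg x_j=a_j$, and write $\kk[S]=P/I_{\MA}$, where $I_\MA$ is the toric ideal. The \emph{Betti numbers} of the curve are
\[
\beta_i(\MA)=\dim_\kk\Tor_i^P(\kk[S],\kk),\qquad 0\leq i\leq n-1 .
\]
So $\beta_1(\MA)$ is the minimal number of generators of $I_\MA$. The \emph{type} $\beta_{n-1}(\MA)$ is the number of \emph{pseudo-Frobenius numbers} of $S$, that is, of integers $f\notin S$ with $f+a_j\in S$ for all $j$. It is smaller than the multiplicity. See \cite{Sta} for these facts.

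The \emph{fiber} of $b\in S$ is $\MF_b=\{\bu\in\NN^n:\sum u_ja_j=b\}$. A binomial $x^{\bu}-x^{\bv}\in I_\MA$ \emph{joins} the points $\bu+\bw$ and $\bv+\bw$, for every $\bw\in\NN^n$.

\begin{Proposition}[{\cite[Theorem 3.1]{DS}}]
\label{markov}
A set of binomials of $I_\MA$ generates $I_\MA$ if and only if any two points of the same fiber are connected by a sequence of joins given by these binomials.
\end{Proposition}

A decomposition $\bu=\bv+\bw$ in the lattice of relations of $\MA$ is \emph{semiconformal} if $\bu^+-\bv\in\NN^n$. Such decompositions correspond bijectively to the points of the fiber containing $\bu^+$ \cite[Proposition 2.3]{KT}. Decomposing a move therefore amounts to finding another point of its fiber.

Let $g_1,\ldots,g_n$ be elements of an abelian group $G$, and let $E\subseteq G$ satisfy $E+g_j\subseteq E$ for all $j$. The vector space $\kk[E]$ with basis $E$ is a $G$-graded $P$-module on which $x_j$ acts as translation by $g_j$. For $b\in G$ consider the simplicial complex
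\[
\Delta_b(E)=\Big\{\tau\subseteq\{1,\ldots,n\}\ :\ b-\sum_{j\in\tau}g_j\in E\Big\}.
\]
Up to a shift, its augmented chain complex is the degree $b$ part of the Koszul complex of $\kk[E]$. This gives the following standard formula, see \cite{CM,BH}.

\begin{Proposition}
\label{koszul}
$\Tor_i^P(\kk[E],\kk)_b\cong\widetilde H_{i-1}(\Delta_b(E);\kk)$.
\end{Proposition}

The \emph{Alexander dual} $\Delta^*$ of a simplicial complex $\Delta$ on $\{1,\ldots,n\}$ consists of the sets whose complement is not in $\Delta$. By \cite[Theorem 5.6]{MiSt},
\begin{equation}
\label{alexander}
\dim_\kk\widetilde H_{i-1}(\Delta;\kk)=\dim_\kk\widetilde H_{n-i-2}(\Delta^*;\kk).
\end{equation}

To pass to higher embedding dimension we use a well-known special case of gluing, which goes back to Watanabe \cite{Wa}.

\begin{Proposition}
\label{glue}
Let $s\in S$ be odd and larger than every $a_j$. Then $\MA'=\{2a_1,\ldots,2a_n,s\}$ is a monomial curve in $\mathbb{A}^{n+1}$, and $\beta_i(\MA')=\beta_i(\MA)+\beta_{i-1}(\MA)$ for $1\leq i\leq n$, where $\beta_n(\MA)=0$.
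\end{Proposition}

\begin{proof}
The number $s$ is the only odd element of $\MA'$, and $2s>2a_j$ for all $j$. Hence $\MA'$ minimally generates $S'=\NN\MA'$, and $S'$ is the disjoint union of $2S$ and $s+2S$. For $\bw\in\MF_s$ we get $\kk[S']\cong\kk[S][y]/(y^2-x^{\bw})$. The monic polynomial $y^2-x^\bw$ is a nonzerodivisor on $\kk[S][y]$ and lies in the maximal graded ideal. So the mapping cone of multiplication by it, on a minimal free resolution of $\kk[S][y]$ over $P[y]$, is a minimal free resolution of $\kk[S']$.
\end{proof}

\section{The family of monomial curves $\MA_{d,m}$}
\label{family}

Fix $d\geq3$ and an odd integer $m\geq5$. Put $n=2^d$ and
\[
a=\frac{m^d-1}{2},\qquad a_\eps=a+\sum_{i=1}^d\eps_im^{i-1}\quad\text{for }\eps\in\{0,1\}^d .
\]
The $n$ numbers $a_\eps$ are distinct, lie in $[a,2a)$, and include $a$ and $a+1$. They therefore form a monomial curve $\MA_{d,m}$ in $\mathbb{A}^n$ of multiplicity $a$. Let $S$ be its semigroup. We index the variables $x_\eps$, and the coordinates of $\NN^n$, by $\{0,1\}^d$.

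By a \emph{table} we mean an integer matrix
\[
T=\begin{pmatrix}p_1&p_2&\cdots&p_d\\ q_1&q_2&\cdots&q_d\end{pmatrix}
\]
whose columns all have the same sum $\ell(T)$, called the \emph{length} of $T$. Matrices are compared entrywise. The \emph{degree} of a table is
\[
\deg T=\ell(T)\,a+\sum_{i=1}^dp_im^{i-1}.
\]
Let $T_\eps$ be the table with $p_i=\eps_i$ and $q_i=1-\eps_i$, so that $\deg T_\eps=a_\eps$. For $\bu\in\NN^n$ put $\pi(\bu)=\sum_\eps u_\eps T_\eps$. Then $\bu\in\MF_b$ if and only if $\deg\pi(\bu)=b$.

The first lemma is the usual straightening law for the Boolean lattice \cite{Hi}. We write $\wedge$ and $\vee$ for the entrywise minimum and maximum.

\begin{Lemma}
\label{quadrics}
Every nonnegative table has the form $\pi(\bu)$ with $\bu\in\NN^n$. Any two points with the same image under $\pi$ are connected by the binomials
\begin{equation}
\label{quad}
x_\eps x_{\eps'}-x_{\eps\wedge\eps'}\,x_{\eps\vee\eps'},\qquad \eps,\eps'\text{ incomparable}.
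\end{equation}
There are $2^{d-1}(2^d+1)-3^d$ of these binomials.
\end{Lemma}

\begin{proof}
A nonnegative table of length $\ell$ can be written in exactly one way as $\sum_{j=1}^\ell T_{\eps^{j}}$ with $\eps^1\geq\cdots\geq\eps^\ell$. Indeed, we must take $\eps^j_i=1$ precisely when $j\leq p_i$. Replacing an incomparable pair by its minimum and maximum preserves $\pi(\bu)$ and increases $\sum_\eps u_\eps(\eps_1+\cdots+\eps_d)^2$. Hence every point is connected to the unique such chain with the same table. Finally, among the $2^{d-1}(2^d+1)$ unordered pairs with repetition allowed, $3^d$ are comparable.
\end{proof}

Let $\Gamma\subset\ZZ^d$ be the lattice of vectors whose coordinates all have the same parity. For $\bc\in\Gamma$ we always write $c_0=c_d$. We let $\Lambda(\bc)$ be the table of length $-c_d$ with entries
\begin{equation}
\label{lambda}
p_i(\bc)=\frac{mc_i-c_{i-1}}{2},\qquad q_i(\bc)=-c_d-\frac{mc_i-c_{i-1}}{2}.
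\end{equation}

\begin{Lemma}
\label{kernel}
The tables of degree zero are exactly the tables $\Lambda(\bc)$ with $\bc\in\Gamma$.
\end{Lemma}

\begin{proof}
The sum $\sum_ip_i(\bc)m^{i-1}$ telescopes to $ac_d$, so $\deg\Lambda(\bc)=0$. Conversely, let $T$ have degree zero and length $\ell$. For $0\leq i\leq d$ we then have
\[
-\ell+2\sum_{j\leq i}p_jm^{j-1}=-\ell m^d-2\sum_{j>i}p_jm^{j-1}.
\]
The right side is divisible by $m^i$; call the quotient $c_i$. Then $c_0=c_d=-\ell$ and $mc_i-c_{i-1}=2p_i$. Since $m$ is odd, all the $c_i$ have the same parity. Thus $T=\Lambda(\bc)$.
\end{proof}

For any table $T$, put
\[
\MC(T)=\{\bc\in\Gamma\ :\ \Lambda(\bc)\leq T\}.
\]
By Lemmas~\ref{quadrics} and~\ref{kernel}, the images under $\pi$ of the points of degree $\deg T$ are the tables $T-\Lambda(\bc)$ with $\bc\in\MC(T)$. In particular, $\deg T\in S$ if and only if $\MC(T)\neq\emptyset$.

A \emph{sign vector} is an element $\sigma$ of $\{1,-1\}^d\subset\Gamma$. As $m\geq5$, each column of $\Lambda(\sigma)$ has one positive and one negative entry. For a nonnegative table $T$, the condition $\sigma\in\MC(T)$ therefore says that, for every $i$,
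\begin{equation}
\label{signs}
p_i\geq\frac{m-\sigma_{i-1}}{2}\ \text{ if }\sigma_i=1,\qquad
q_i\geq\frac{m+\sigma_{i-1}}{2}-\sigma_d\ \text{ if }\sigma_i=-1 .
\end{equation}

\begin{Lemma}
\label{choose}
Let $T$ be a nonnegative table with $\ell(T)\geq m$. Let $I^+$ and $I^-$ be disjoint sets of indices such that $p_i\geq(m+1)/2$ for $i\in I^+$ and $q_i\geq(m+3)/2$ for $i\in I^-$. Then $\MC(T)$ contains a sign vector that equals $1$ on $I^+$ and $-1$ on $I^-$.
\end{Lemma}

\begin{proof}
Put $s_0=-1$. We choose $s_1,\ldots,s_d\in\{1,-1\}$ one after the other, subject to
\begin{equation}
\label{greedy}
p_i\geq\frac{m-s_{i-1}}{2}\ \text{ if }s_i=1,\qquad
q_i\geq\frac{m+s_{i-1}}{2}+1\ \text{ if }s_i=-1 .
\end{equation}
The two bounds are integers with sum $m+1$. If both failed, then $p_i+q_i\leq m-1$, contrary to $\ell(T)\geq m$. So a choice is always possible. By hypothesis we may take $s_i=1$ on $I^+$ and $s_i=-1$ on $I^-$.

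Let $\sigma=(s_1,\ldots,s_d)$. If $s_d=-1$, then \eqref{signs} is the same as \eqref{greedy}. Suppose that $s_d=1$. For $i\geq2$ the bounds in \eqref{signs} are at most those in \eqref{greedy}. For $i=1$ both bounds in \eqref{signs} equal $(m-1)/2$, while both bounds in \eqref{greedy} equal $(m+1)/2$. In either case $\sigma\in\MC(T)$.
\end{proof}

The next lemma says that, inside every fiber, a move $\Lambda(\bc)$ splits into moves given by sign vectors.

\begin{Lemma}
\label{connected}
For every table $T$, any two elements of $\MC(T)$ are connected by a sequence in $\MC(T)$ whose consecutive differences are sign vectors.
\end{Lemma}

\begin{proof}
We use induction on the distance $r$ between the two elements in the maximum norm. A vector of $\Gamma$ of norm $1$ is a sign vector, so we may assume that $r\geq2$. Let $\bc'$ be one of the two elements with the larger last coordinate. Replacing $T$ by $T-\Lambda(\bc')$, we may assume that the two elements are $\mathbf 0$ and $\bc$, with $c_d\leq0$. In particular $T\geq0$.

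Let $I^+=\{i:c_i=r\}$ and $I^-=\{i:c_i=-r\}$. From $T\geq\Lambda(\bc)$, $c_d\leq 0$ and \eqref{lambda} we get
\[
p_i\geq\frac{(m-1)r}{2}\quad(i\in I^+),\qquad q_i\geq\frac{(m-1)r}{2}\quad(i\in I^-).
\]
These bounds are at least $m-1$, and $m-1\geq(m+3)/2$.

We claim that $\ell(T)\geq m$. Since $T\geq0$, it is enough to find an entry of $T$ that is at least $m$. If $r\geq3$, the bounds above provide one. If $r=2$, all the $c_i$ lie in $\{0,2,-2\}$, and there are two cases. When $c_d=-2$, we have $q_d\geq m+2+c_{d-1}/2\geq m+1$. When $c_d=0$, take the least $i\geq1$ with $c_i\neq0$. Then $c_{i-1}=0$, so $p_i\geq m$ or $q_i\geq m$. This proves the claim.

Lemma~\ref{choose} now gives a sign vector $\sigma\in\MC(T)$ that equals $1$ on $I^+$ and $-1$ on $I^-$. For all other indices we have $|c_i|\leq r-2$, by parity. Hence $\sigma$ is at distance at most $r-1$ from $\bc$, and the induction hypothesis connects $\sigma$ to $\bc$.
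\end{proof}

We now turn to the degrees that will carry syzygies. To a table $T$ we attach the vector
\[
\bz(T)=\Big(-1-p_1,\ \ m-1-q_1,\ \ \frac{m-1}{2}-p_d,\ \ \frac{m-1}{2}-q_d\Big).
\]
Since the first and last columns have the same sum, $\bz(T)$ belongs to
\[
H=\{\bz\in\ZZ^4\ :\ z_3+z_4=z_1+z_2+1\}.
\]

\begin{Lemma}
\label{local}
Let $K$ be a positive integer and suppose that $m>18K+27$. Let $T$ be a table such that $|z_j(T)+1|\leq K$ for $1\leq j\leq4$, and $m/9\leq p_i\leq m/3$ for $2\leq i\leq d-1$. Then $\deg T\notin S$ if and only if $\bz(T)\in\NN^4$.
\end{Lemma}

\begin{proof}
By hypothesis, $p_1$, $q_1$, $p_d$, $q_d$ are within $K$ of $0$, $m$, $(m+1)/2$, $(m+1)/2$ respectively. So $|\ell(T)-m|\leq2K$, and for $2\leq i\leq d-1$ we obtain
\begin{equation}
\label{middle}
\frac{m+1}{2}\leq\frac{2m}{3}-2K\leq q_i\leq\frac{8m}{9}+2K<m-3 .
\end{equation}

Let $\bc\in\MC(T)$ have norm $r$. By \eqref{lambda}, a column of $\Lambda(\bc)$ with $|c_i|=r$ contains an entry that is at least $(m-3)r/2$. No entry of $T$ exceeds $m+K$, so $r\leq2$. Then \eqref{lambda} and $\Lambda(\bc)\leq T$ give
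\[
-(q_i+3)\leq\frac{mc_i}{2}\leq p_i+1\qquad\text{for all } i.
\]
It follows that $c_1\in\{0,-1,-2\}$, that $c_i\in\{0,-1\}$ for $2\leq i\leq d-1$, and that $c_d\in\{1,0,-1\}$. All coordinates of $\bc$ have the same parity, so four candidates remain:
\[
\mathbf 0,\qquad(-2,0,\ldots,0),\qquad(-1,\ldots,-1,1),\qquad(-1,\ldots,-1,-1).
\]
The first gives the zero table. The other three give
\[
\begin{pmatrix}-m&1&0&\cdots&0\\ m&-1&0&\cdots&0\end{pmatrix},\qquad
\frac12\begin{pmatrix}-m-1&1-m&\cdots&1-m&m+1\\ m-1&m-3&\cdots&m-3&-m-3\end{pmatrix},
\]
\[
\frac12\begin{pmatrix}1-m&\cdots&1-m\\ m+1&\cdots&m+1\end{pmatrix}.
\]
For each candidate, the hypotheses and \eqref{middle} imply all but one of the inequalities $\Lambda(\bc)\leq T$. The remaining inequalities are, in order,
\[
p_1\geq0,\qquad q_1\geq m,\qquad p_d\geq\frac{m+1}{2},\qquad q_d\geq\frac{m+1}{2}.
\]
Thus $\MC(T)$ is empty exactly when all four fail, that is, when $\bz(T)\in\NN^4$.
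\end{proof}

\section{Betti numbers of monomial curves}
\label{result}

We can now prove the main result. Lemma~\ref{connected} will bound the number of equations, and Lemma~\ref{local} will supply the syzygies. Put
\[
\rho_d=2^{d-1}(2^d+1)-3^d+\frac{4^d+5}{3}-2^d .
\]
Note that $\rho_3=24$, and that $\rho_d<4^d$ for all $d\geq3$.

\begin{Theorem}
\label{main}
Let $d\geq3$ and $n=2^d$, and let $m\geq5$ be odd. Then:
\begin{enumerate}
\item $\beta_1(\MA_{d,m})\leq\rho_d$;
\item $\beta_{n-1}(\MA_{d,m})\geq m^{d-2}$;
\item if $m$ is sufficiently large in terms of $d$, then $\beta_i(\MA_{d,m})\geq(m/5)^{d-2}$ for all $2\leq i\leq n-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $\sigma$ be a sign vector with $\sigma_d=-1$. Let $\Lambda(\sigma)^+$ be the matrix obtained from $\Lambda(\sigma)$ by replacing its negative entries by zero. Denote its column sums by $w_1,\ldots,w_d$ and their maximum by $w$. Let $\MT_\sigma$ be the set of tables $U\geq\Lambda(\sigma)^+$ of length $w$. For each $U\in\MT_\sigma$ choose $\bu_U,\bv_U\in\NN^n$ with
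\[
\pi(\bu_U)=U,\qquad\pi(\bv_U)=U-\Lambda(\sigma).
\]
We claim that the binomials $x^{\bu_U}-x^{\bv_U}$, over all such $\sigma$ and $U$, together with the quadrics \eqref{quad}, generate the toric ideal.

By Proposition~\ref{markov} we have to connect two points $\bu,\bv$ of the same fiber. By Lemmas~\ref{quadrics}, \ref{kernel} and~\ref{connected}, it is enough to do so when $\pi(\bu)-\pi(\bv)=\Lambda(\sigma)$ for a sign vector $\sigma$. Exchanging $\bu$ and $\bv$ if necessary, we may assume that $\sigma_d=-1$. The table $T=\pi(\bu)$ satisfies $T\geq\Lambda(\sigma)^+$, and so $w_i\leq w\leq\ell(T)$ for all $i$. Working column by column, we can therefore find $U\in\MT_\sigma$ with $U\leq T$. Write $T-U=\pi(\bw)$ with $\bw\in\NN^n$. The quadrics connect $\bu$ to $\bu_U+\bw$, and they connect $\bv$ to $\bv_U+\bw$. The binomial $x^{\bu_U}-x^{\bv_U}$ joins $\bu_U+\bw$ to $\bv_U+\bw$. This proves the claim.

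It remains to count. We have $|\MT_\sigma|=\prod_i(w-w_i+1)$. With $h=(m-1)/2$, formula \eqref{lambda} gives the following values.
\[
\begin{array}{c|cccc}
(\sigma_{i-1},\sigma_i)&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\ \hline
w_i&h&h+2&h+1&h+1
\end{array}
\]
If $\sigma=(-1,\ldots,-1)$, then $|\MT_\sigma|=1$. Otherwise the pair $(1,-1)$ occurs, so $w=h+2$, and the four kinds of column contribute the factors $3,1,2,2$. Summing the products of these factors over all $\sigma$ with $\sigma_0=\sigma_d=-1$ gives the lower right entry of
\[
\begin{pmatrix}3&1\\2&2\end{pmatrix}^{d}.
\]
The matrix being raised to the power $d$ has eigenvalues $4$ and $1$, and the entry equals $(4^d+2)/3$. In this sum the vector $(-1,\ldots,-1)$ contributes $2^d$ instead of $1$. Hence $\sum_\sigma|\MT_\sigma|=(4^d+5)/3-2^d$. Adding the number of quadrics gives $\rho_d$.

\medskip
(2) By Lemma~\ref{quadrics}, the elements of $S$ are the numbers $\ell a+\sum_ip_im^{i-1}$ with $0\leq p_i\leq\ell$. Put $R=1+m+\cdots+m^{d-1}$, so that $a=(m-1)R/2$. Let $y$ be any of the $m^{d-2}$ integers with $d$ digits in base $m$ whose units digit is $m-1$ and whose leading digit is $(m-3)/2$. Comparing leading digits, we see that
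\[
\frac{m-5}{2}R<y<a .
\]
We show that $f=(m-2)a+y$ is a pseudo-Frobenius number.

Suppose that $f=\ell a+\sum_ip_im^{i-1}$ with $0\leq p_i\leq\ell$. Since $y<a$, we have $\ell\leq m-2$. If $\ell\leq m-3$, then
\[
f\leq(m-3)(a+R)=(m-2)a+\frac{m-5}{2}R<f ,
\]
which is absurd. If $\ell=m-2$, then the $p_i$ are the digits of $y$, and $p_1=m-1>\ell$. So $f\notin S$.

On the other hand, $f+a_\eps=(m-1)a+y'$ with $0\leq y'\leq y+R<m^d$. Taking $\ell=m-1$ and the digits of $y'$ as the $p_i$, we get $f+a_\eps\in S$ for every $\eps$.

\medskip
(3) We compare $S$ with a module that does not depend on $m$. Put
\[
g_\eps=(\eps_1,\,1-\eps_1,\,\eps_d,\,1-\eps_d)\in\ZZ^4,\qquad E=H\cap\NN^4 .
\]
Then $E+g_\eps\subseteq E$, and for every table $T$ we have
\begin{equation}
\label{shift}
\bz(T+T_\eps)=\bz(T)-g_\eps .
\end{equation}
The $P$-module $\kk[E]$ is generated by $(0,0,1,0)$ and $(0,0,0,1)$, because from any other element of $E$ some $g_\eps$ can be subtracted without leaving $E$. The $g_\eps$ span a lattice of rank $3$, so $P$ acts through a toric ring of dimension $3$. Hence $\kk[E]$ has depth at most $3$. By the Auslander--Buchsbaum formula, its projective dimension over $P$ is at least $n-3$. By Proposition~\ref{koszul}, for each $0\leq j\leq n-3$ there is therefore $\bz^j\in H$ with
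\begin{equation}
\label{nonzero}
\widetilde H_{j-1}(\Delta_{\bz^j}(E);\kk)\neq0 .
\end{equation}
The vectors $\bz^j$ do not depend on $m$. Let $K=n+1+\max_j\|\bz^j\|_\infty$, and assume that $m>18K+27$ and $m\geq45(n+1)$.

Fix $2\leq i\leq n-1$ and put $j=n-1-i$. Choose any integers $p_2,\ldots,p_{d-1}$ in the interval $[m/9,\ m/3-n]$. Since $\bz^j\in H$, there is a unique table $T$ with these entries and with $\bz(T)=\bz^j$. Let
\[
b=\deg T+\sum_{\eps\in\{0,1\}^d}a_\eps .
\]
A set $\tau\subseteq\{0,1\}^d$ belongs to the Alexander dual $\Delta_b(S)^*$ if and only if
\[
b-\sum_{\eps\notin\tau}a_\eps=\deg\Big(T+\sum_{\eps\in\tau}T_\eps\Big)\notin S .
\]
The table in parentheses satisfies the hypotheses of Lemma~\ref{local}. By that lemma and \eqref{shift}, the condition is equivalent to $\bz^j-\sum_{\eps\in\tau}g_\eps\in E$. Thus
\[
\Delta_b(S)^*=\Delta_{\bz^j}(E).
\]
Since $n-i-2=j-1$, it follows from \eqref{alexander}, \eqref{nonzero} and Proposition~\ref{koszul} that $\Tor_i^P(\kk[S],\kk)_b\neq0$.

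The length of $T$ and its entries $p_1$ and $p_d$ are determined by $\bz^j$. By the uniqueness of base $m$ expansions, different choices of $p_2,\ldots,p_{d-1}$ then give different degrees $b$. Each of these $d-2$ entries has at least $2m/9-n-1\geq m/5$ possible values. Hence $\beta_i(\MA_{d,m})\geq(m/5)^{d-2}$.
\end{proof}

\begin{Remark}
{\rm The smallest member of the family is
\[
\MA_{3,5}=\{62,63,67,68,87,88,92,93\}.
\]
Here $\sigma=(-1,-1,-1)$ gives the relation $3\cdot62=2\cdot93$. The other three sign vectors with $\sigma_3=-1$ give $4$, $4$ and $6$ binomials, and there are $9$ quadrics. The pseudo-Frobenius numbers found in the proof are $215$, $220$, $225$, $230$ and $235$. We have not determined the exact Betti numbers of these curves. Table~\ref{bounds} lists the bounds of Theorem~\ref{main} for small $d$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & ambient space & multiplicity & equations, at most & type, at least\\
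\hline
$3$ & $\mathbb{A}^{8}$ & $(m^3-1)/2$ & $24$ & $m$\\
$4$ & $\mathbb{A}^{16}$ & $(m^4-1)/2$ & $126$ & $m^2$\\
$5$ & $\mathbb{A}^{32}$ & $(m^5-1)/2$ & $596$ & $m^3$\\
\hline
\end{tabular}
\end{center}
\caption{The curves $\MA_{d,m}$ for odd $m\geq5$}
\label{bounds}
\end{table}
}
\end{Remark}

The type is always smaller than the multiplicity. Bounding the number of equations cannot improve the exponent in this estimate by any fixed amount.

\begin{Corollary}
\label{exponent}
For every $\eta>0$ there is a number $N$ such that there are monomial curves with at most $N$ equations, arbitrarily large multiplicity $a$, and type larger than $a^{1-\eta}$.
\end{Corollary}

\begin{proof}
Take $d\geq\max\{3,2/\eta\}$ and $N=\rho_d$. The curve $\MA_{d,m}$ has multiplicity $a<m^d$. By Theorem~\ref{main}, its type is at least $m^{d-2}>a^{1-2/d}\geq a^{1-\eta}$.
\end{proof}

\begin{Corollary}
\label{alln}
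For every $n\geq8$ there is a sequence of monomial curves in $\mathbb{A}^n$, each defined by at most $n+16$ equations, along which all of $\beta_2,\ldots,\beta_{n-1}$ tend to infinity. In particular, the uniform boundedness problem has a negative answer in every embedding dimension $n\geq8$.
\end{Corollary}

\begin{proof}
For $n=8$ take the curves $\MA_{3,m}$, with $m$ odd, and apply Theorem~\ref{main}. Given such a sequence in $\mathbb{A}^n$, apply Proposition~\ref{glue} to each of its members. The resulting curves $\MA'$ lie in $\mathbb{A}^{n+1}$, and $\beta_1(\MA')=\beta_1(\MA)+1\leq n+17$. Moreover, $\beta_i(\MA')\geq\beta_i(\MA)$ for $2\leq i\leq n-1$, and $\beta_n(\MA')=\beta_{n-1}(\MA)$. The statement follows by induction on $n$.
\end{proof}

\end{document}
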